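# CRAMÉR'S RUIN THEOREM FOR NONLINEAR FUNCTIONS OF GAUSSIAN FARIMA AND RELATED PROCESSES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ruin probability of an insurer whose claims are a nondecreasing function of a long memory Gaussian sequence. In this model the claim distribution and the Hurst index $H$ are chosen separately. For every $H$ in $(1/2,1)$, and for a class of claim distributions containing the smooth ones with increasing failure rate, we obtain an asymptotic equivalent of the ruin probability itself, not only of its logarithm. It is the best Chernoff bound multiplied by an explicit power of the capital and an explicit constant. For $H>3/4$ it takes the closed form $Ct^{-a}\exp(-\theta t^{2-2H})$. We also find the limiting behavior of the ruin time, of the largest deficit and of the claims which cause ruin.

## 1. Introduction.

Let $M$ be the maximum of a random walk with negative drift and light tailed increments. According to Cramér's theorem (Feller, 1971),
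$$P\{M>t\}\sim ce^{-\theta t}\tag{1.1}$$
as $t$ tends to infinity. Barbe and McCormick (2008) asked what becomes of (1.1) when the increments are non-Gaussian and have long memory. They found the asymptotic behavior of $\log P\{M>t\}$ for linear processes of FARIMA type, and regarded an equivalent of the probability as out of reach.

Our purpose is to obtain such an equivalent for the other classical family of long memory models, the functions $f(G_i)$ of a Gaussian sequence (Taqqu, 1975; Dobrushin and Major, 1979). This family is natural in ruin theory. A stationary linear process with nonsummable coefficients is unbounded from below, so it cannot represent claims, whereas $f(G_i)$ can be given any marginal distribution. The same model has been used for video traffic, where overflow probabilities were estimated by simulation (Huang, Devetsikiotis, Lambadaris and Kaye, 1995).

Ruin under short range dependence was studied by Gerber (1982), Nyrhinen (1994) and Müller and Pflug (2001), among others. Under long memory, logarithmic estimates are due to Duffield and O'Connell (1995), Chang, Yao and Zajic (1999), Barbe and McCormick (2008) and Ghosh and Samorodnitsky (2010). Equivalents are known for Gaussian processes; see Hüsler and Piterbarg (1999, 2004), Dieker (2005) and Yakir (2013). The closest non-Gaussian work is that of Chakrabarty and Samorodnitsky (2023). They estimate sharply the large deviations of one partial sum of a linear process, and show that fractional Brownian motion describes how these deviations cluster. Their argument rests on the innovations remaining independent after exponential tilting, which has no counterpart here. At the logarithmic level, our mechanism is a slowly varying shift of the Gaussian sequence, as in Bolthausen and Deuschel's (1993) work on the free field. To our knowledge, no equivalent of the ruin probability has been obtained before for a nonlinear function of a long memory Gaussian sequence.

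Our results have three limitations. The function $f$ must be smooth and satisfy a shape condition. Linear processes with non-Gaussian innovations are not treated. Finally, for $H\le 3/4$ the exponent in our formula is the exact Chernoff exponent, which we do not reduce to closed form.

Section 2 contains the model and the main theorems, and section 3 describes how ruin occurs. Section 4 outlines the method and gives two general tools. The proofs are in sections 5 and 6.

**Notation.** The variable $\mathcal N$ is standard normal, with distribution function $\Phi$, and $\bar\psi(y)=E\psi(y+\mathcal N)$. The norm of $L^p[0,1]$ is $\|\cdot\|_p$. A function also denotes the operator of multiplication by it. The positive constants $c$ and $C$ may change from line to line.

## 2. Main result.

Let $(G_i)_{i\ge1}$ be a centered stationary Gaussian sequence with unit variance, whose covariance function satisfies
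$$r(k)\sim\kappa k^{-\alpha},\qquad \kappa>0,\quad 0<\alpha<1.$$
Its Hurst index is $H=1-\alpha/2$. Examples are the fractional Gaussian noises and the stationary Gaussian FARIMA processes with long memory. We set
$$X_i=f(G_i),\qquad S_n=X_1+\cdots+X_n,\qquad M=\max_{n\ge0}S_n.$$
Claims with distribution function $F$ and a premium $\varpi$ per period correspond to $f=F^{-1}\circ\Phi-\varpi$. Then $P\{M>t\}$ is the ruin probability with initial capital $t$. The *mean function* is $m=\bar f$.

**Standard assumption.**

*(a) The function $f$ is nondecreasing and twice continuously differentiable, $f''$ is bounded, and $f'$ is bounded on the negative half-line.*

*(b) $m(0)<0<\sup f$.*

*(c) $y\,m''(y)<m'(y)$ for every positive $y$.*

Condition (a) implies that $Ee^{\lambda X_1}$ is finite for small positive $\lambda$, but not necessarily for all of them. Condition (b) says that the drift is negative and that ruin is possible. Condition (c) is of the type used by Brezis and Oswald (1986) for sublinear elliptic equations. It follows from a familiar property of claim distributions.

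**Proposition 2.1.** *If $F$ is continuous with increasing failure rate, meaning that $-\log(1-F)$ is convex, and if $f=F^{-1}\circ\Phi-\varpi$ satisfies (a), then (c) holds.*

The usual expansions of the Gaussian tail show that (a) holds for the exponential and uniform distributions, and for the gamma and Weibull ones with shape parameter at least $1$. All these are therefore covered.

The standard assumption is in force from now on. By (c), $m'(y)/y$ decreases to some $A\ge0$ at infinity. Consider the operator
$$K\phi(u)=\kappa\int_0^1|u-v|^{-\alpha}\phi(v)\,dv,\qquad 0\le u\le1.$$
Write $\|K\|$ for its norm on $L^2[0,1]$, and let $\beta_c=1/(A\|K\|)$, which is infinite if $A=0$.

**Proposition 2.2.** *(i) For $0\le\beta<\beta_c$, the equation*
$$h=\beta K\,m'(h)\tag{2.1}$$
*has a unique continuous solution $h_\beta$. The spectrum of $T_\beta=\beta K\,m''(h_\beta)$ lies in $(-\infty,1)$.*

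*(ii) The function*
$$\Lambda(\beta)=\beta\int_0^1\Bigl(m(h_\beta)-\tfrac12h_\beta\, m'(h_\beta)\Bigr)$$
*is twice continuously differentiable. Its derivative $\Lambda'(\beta)=\int_0^1m(h_\beta)$ increases from $m(0)$ to $\sup f$, and $\Lambda''$ is positive.*

*(iii) The function $\chi(\beta)=\alpha\Lambda(\beta)+(1-\alpha)\beta\Lambda'(\beta)$ has a unique zero $\beta_*$ in $(0,\beta_c)$, and $\Lambda'(\beta_*)>0$.*

Let $y_0$ be the zero of $m$, and put
$$\tau=\frac1{\Lambda'(\beta_*)},\qquad \theta=\frac{\beta_*\tau^{\alpha-1}}{\alpha},\qquad \rho=1+(1-\alpha)\beta_*\tau\Lambda''(\beta_*).$$
Let $B_H$ be a standard two-sided fractional Brownian motion, and
$$W^\infty(s)=\sqrt2B_H(s)-|s|^{2H},\qquad \mathcal H(k)=E\sup_{0\le s\le k}e^{W^\infty(s)}.$$
Pickands' (1969) constant $\mathcal H_{2H}=\lim_{k\to\infty}\mathcal H(k)/k$ is positive and finite. We define
$$C_*=\frac{\mathcal H_{2H}\,\tau}{\alpha\theta\sqrt\rho}\left(\frac{\kappa\bigl(\alpha\theta\,m'(y_0)\bigr)^2}{(1-\alpha)(2-\alpha)}\right)^{1/(2H)}.$$
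Finally, the Chernoff exponents are given by
$$L_n(\lambda)=\log Ee^{\lambda S_n},\qquad I_n(t)=\sup_{\lambda>0}\bigl(\lambda t-L_n(\lambda)\bigr),\qquad I(t)=\min_{n\ge1}I_n(t).$$

**Theorem 2.3.** *As $t$ tends to infinity, $I(t)\sim\theta t^\alpha$ and*
$$P\{M>t\}\sim C_*\,t^{-(2H-1)(1-H)/H}\,e^{-I(t)}.$$

Only the first order behavior of $r$ is needed here. To evaluate $I(t)$ more precisely we assume that
$$\sum_{k\ge1}|r(k)-\kappa k^{-\alpha}|<\infty.\tag{2.2}$$
This holds for the fractional Gaussian noises and for FARIMA processes.

**Theorem 2.4.** *Assume (2.2). If $H>3/4$, the eigenvalues $\mu_k$ of $T_{\beta_*}$ are square summable, and*
$$P\{M>t\}\sim C_*\prod_k\frac{e^{-\mu_k/2}}{\sqrt{1-\mu_k}}\;\,t^{-(2H-1)(1-H)/H}\exp\bigl(-\theta t^{2-2H}\bigr).$$
*The difference $I(t)-\theta t^\alpha$ is $O(\log t)$ if $H=3/4$, and $O(t^{3-4H})$ if $H<3/4$.*

Some remarks are in order. The order $t^{3-4H}$ cannot be improved in general. It is attained when $f$ is affine and $G$ is the normalized sum of a fractional Gaussian noise and an independent white noise. Thus, for $H<3/4$, no formula depending only on $f$, $\kappa$ and $\alpha$ can replace $I(t)$.

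The proof shows that
$$\theta=\min_{x>0}\ \sup_{0<\beta<\beta_c}\bigl(\beta x^{\alpha-1}-x^\alpha\Lambda(\beta)\bigr).\tag{2.3}$$
It also gives a long memory analogue of Bahadur and Ranga Rao's (1960) theorem: if $0<\beta<\beta_c$ and $a=\Lambda'(\beta)$, then
$$P\{S_n>na\}\sim\frac{e^{-I_n(na)}}{\beta\sqrt{2\pi\Lambda''(\beta)n^\alpha}}.\tag{2.4}$$

## 3. What does ruin look like?

Let $N_t=\min\{n:S_n>t\}$ be the ruin time. Let $n_t$ be a minimizer of $I_n(t)$, and write $h_*$ for $h_{\beta_*}$.

**Theorem 3.1.** *We have $n_t\sim\tau t$. Conditionally on $M>t$, the following hold as $t$ tends to infinity.*

*(i) $(N_t-n_t)/t^H$ converges in distribution to a centered normal variable with variance $\tau^{4-\alpha}\Lambda''(\beta_*)/\rho$.*

*(ii) $\alpha\theta t^{\alpha-1}(M-t)$ converges in distribution to a standard exponential variable.*

*(iii) For any continuous function $\psi$ of polynomial growth,*
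$$\sup_{0\le u\le1}\Bigl|\frac1{N_t}\sum_{i\le uN_t}\psi(G_i)-\int_0^u\bar\psi(h_*)\Bigr|$$
*tends to $0$ in probability.*

With $\psi=f$, assertion (iii) shows that $S_{\lfloor uN_t\rfloor}/t$ follows the path $\tau\int_0^um(h_*)$. It also identifies the distribution of the claims around time $uN_t$. Their survival function is $\Phi\bigl(\Phi^{-1}(1-F)+h_*(u)\bigr)$, which is Wang's (2000) transform of $F$. This transform plays the role that the Esscher transform has in Cramér's theory. We will see that $h_*(1)=y_0$, so the premium is exactly fair at the time of ruin.

As a check, take $f(z)=z-\varpi$ and $\kappa=H(2H-1)$. Then $\Lambda(\beta)=\beta^2/2-\varpi\beta$, and
$$\beta_*=\frac\varpi H,\qquad \tau=\frac H{\varpi(1-H)},\qquad \rho=\frac H{1-H}.$$
With $a=\varpi^HH^{-H}(1-H)^{H-1}$, we find
$$\theta=\frac{a^2}2,\qquad C_*=\frac{\mathcal H_{2H}\,2^{-1/(2H)}a^{1/H-2}}{\sqrt{H(1-H)}}.$$
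These are Hüsler and Piterbarg's (1999) constants for fractional Brownian motion.

For exponential claims, $m$ is strictly convex. Since $h_\beta$ is positive,
$$\Lambda'(\beta)>m(0)+\beta\, m'(0)^2\int_0^1K1.$$
The right hand side is the derivative $\Lambda'$ of the Gaussian model with the same mean and asymptotic variance. By (2.3), the true $\theta$ is strictly smaller than the Gaussian one. Hence the usual fractional Brownian approximation underestimates the ruin probability by a factor $\exp\bigl((c+o(1))t^\alpha\bigr)$.

## 4. Generalities.

The proof involves three time scales. The ruin time is of order $t$ and fluctuates on the scale $t^H$. Exceedances of $t$ come in clusters whose length has the smaller order $t^{(1-\alpha)/H}$. We estimate the probability of ruin in a block of that length by tilting with $e^{\lambda S_n}$, where $\lambda$ is of order $n^{\alpha-1}$.

The tilted measure is neither Gaussian nor a product, and in general it is not log-concave. We realize it as the stationary law of a Langevin diffusion. As in Da Prato and Debussche (2003), we split this diffusion into an Ornstein–Uhlenbeck process and a regular remainder, and the remainder turns out to be close to $h_\beta$. Coupling two such diffusions then gives the covariances under the tilted measure. This step is in the spirit of Helffer and Sjöstrand (1994) and Naddaf and Spencer (1997), with an averaging argument in place of convexity. All the required limit theorems follow from these covariances.

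We will need two model-free results. The first is classical.

**Lemma 4.1.** *Let $H>1/2$. If $E(Y_j-Y_{j'})^2\le a|j-j'|^{2H}$ for $0\le j,j'\le d$, then $E\max_j(Y_j-Y_0)^2\le Ca\,d^{2H}$, where $C$ depends only on $H$.*

**Proof.** Expanding $j$ in base $2$ bounds the $L^2$ norm of the maximum by $\sum_{2^k\le d}(d2^{-k}a2^{2Hk})^{1/2}$. ∎

The second turns a central limit theorem into a local one, by the integration by parts familiar from Malliavin calculus. For each $t$, let $Q$ be a probability measure on a Euclidean space, with expectation $E$, and let $\partial$ be a directional derivative. Suppose that there is a function $\zeta$ such that
$$E\,\partial\Psi=E\,\Psi\zeta\tag{4.1}$$
whenever $\Psi$ is locally Lipschitz and both $\Psi$ and $\partial\Psi$ are square integrable. Let $U$ be twice continuously differentiable, let $Y\ge0$ be locally Lipschitz, and let $\sigma$ tend to infinity with $t$. Put $\Theta=\partial U/\sigma$.

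**Proposition 4.2.** *Assume the following.*

*(a) $E\zeta^2$, $E\Theta^4$ and $Ee^{4Y}$ are bounded.*

*(b) $\sup|\partial\Theta|$ and $E(\partial Y)^4$ tend to $0$, and $Q\{\Theta<c_0\}=o(\sigma^{-2})$ for some $c_0>0$.*

*(c) $(U/\sigma,Y)$ converges in distribution to a pair $(\mathcal N,Y_\infty)$ of independent variables.*

*Then, for any fixed $x$,*
$$\sigma\sqrt{2\pi}\;E[e^{-U};\,U+Y>x]\to e^{-x}Ee^{Y_\infty}.\tag{4.2}$$
*Moreover, if $Y'$ is locally Lipschitz, $\partial Y'\le0$ and $E(\partial Y')^4$ is finite, then*
$$\sigma E[e^{-U};\,U+Y>0,\ Y'>-x]\le C\,Q\{Y'>-x-1\}^{1/4}+o(1),\tag{4.3}$$
*where $C$ depends only on $c_0$ and the bounds in (a).*

**Proof.** Put $V=U+Y$, $g(v)=e^{-v}\mathbb 1\{v>0\}$ and $g_1(v)=\min(1,e^{-v})$, so that $g_1'=-g$. Let $\varphi\ge0$ be a bounded function with a bounded continuous derivative, equal to $1/v$ for $v\ge c_0$.

For $0\le\Psi\le e^Y$, apply (4.1) to $\Psi\varphi(\Theta)g_1(V-\sigma z)$. We have $\partial V=\sigma\Theta+\partial Y$ and $|\Theta\varphi(\Theta)-1|\le C(1+|\Theta|)\mathbb 1\{\Theta<c_0\}$. Therefore (a) and (b) give, uniformly in $z$,
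$$\sigma E\bigl[\Psi g(V-\sigma z)\bigr]=E\bigl[g_1(V-\sigma z)\varphi(\Theta)(\partial\Psi-\Psi\zeta)\bigr]+o(1).\tag{4.4}$$

Take $\Psi=e^Y$ and call the left hand side $\pi(z)$. The term containing $\partial\Psi$ is $o(1)$. For $|z|\le\epsilon$,
$$|g_1(V-\sigma z)-g_1(V)|\le\mathbb 1\{|V|\le2\epsilon\sigma\}+e^{-\epsilon\sigma}.$$
Hölder's inequality and (c) then yield $\sup_{|z|\le\epsilon}|\pi(z)-\pi(0)|\le C\epsilon^{1/4}+o(1)$. On the other hand,
$$\int_0^\epsilon\pi(z)\,dz=E\bigl[e^Y\bigl(g_1(V-\sigma\epsilon)-g_1(V)\bigr)\bigr]\to P\{0<\mathcal N<\epsilon\}\,Ee^{Y_\infty}.$$
Letting $\epsilon$ tend to $0$, we see that $\pi(x/\sigma)$ tends to $Ee^{Y_\infty}/\sqrt{2\pi}$. This is (4.2).

For (4.3), take $z=0$ and $\Psi=e^Y\psi(Y')$, where $\psi$ is nondecreasing and Lipschitz, equal to $0$ below $-x-1$ and to $1$ above $-x$. Then $\partial\Psi\le e^Y|\partial Y|$. So (4.4) is at most $CE\Psi|\zeta|+o(1)$, and Hölder's inequality concludes. ∎

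## 5. Proof of the results of Section 2.

### 5.1. Preliminary.

Fix $p\ge2$ larger than $1/(1-\alpha)$, with conjugate exponent $p'$. We use the standard properties of the weakly singular operator $K$. It is compact on $L^1$, $L^2$ and $C[0,1]$, and from $L^p$ to $C[0,1]$. It is positive semidefinite on $L^2$. It maps bounded functions to Hölder functions of order $1-\alpha$, and by Young's inequality it improves integrability by a fixed amount. Cutting its kernel near the diagonal gives, for any $\epsilon>0$,
$$\|K\phi\|_\infty\le\epsilon\|\phi\|_\infty+C_\epsilon\|\phi\|_1.\tag{5.1.1}$$
Since $f''$ is bounded, so are $m''$ and $f'-m'$. Hence, for any $A'>A$,
$$0\le f'(z)\le A'|z|+C,\qquad 0<m'(z)\le A'|z|+C.\tag{5.1.2}$$

**Proof of Proposition 2.1.** Let $f_0=-\log(1-\Phi)$ and $m_0=\bar f_0$. The function $f$ is a concave function of $f_0$, so $f'/f_0'$ is nonincreasing. Now $m''(y)/m'(y)$ is the mean of the density proportional to $f'(y+z)\Phi'(z)$. By Chebyshev's association inequality, it is at most $m_0''(y)/m_0'(y)$. The inequalities $f_0'(z)>z$ and $f_0''<1$ (Sampford, 1953) give $m_0'(y)>y$ and $m_0''<1$. Thus $m''(y)/m'(y)<1/y$ for $y>0$. ∎

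**Proof of Proposition 2.2.** (i) If $a$ is continuous, the nonzero spectrum of $Ka$ consists of eigenvalues with continuous eigenfunctions. It is therefore the same on $L^1$, $L^2$ and $C[0,1]$, and it equals that of $K^{1/2}aK^{1/2}$.

Let $h$ solve (2.1) with $\beta>0$. Then $h$ is positive. Put $a=m'(h)/h$. The positive operator $\beta Ka$ fixes $h$, so its operator norm for $\sup|\phi/h|$ is $1$. Consequently
$$\|\beta K^{1/2}aK^{1/2}\|=1.\tag{5.1.3}$$
By condition (c), $m''(h)\le(1-c)a$. Thus the spectrum of $\beta Km''(h)$ lies in $(-\infty,1-c]$, and the implicit function theorem applies at every solution.

By (5.1.2), the solutions are bounded in $L^2$, locally uniformly in $\beta<\beta_c$. By (5.1.1) they are uniformly bounded, hence equicontinuous. So the number of solutions is finite and locally constant in $\beta$. It is $1$ at $\beta=0$. This proves (i), and shows that $h_\beta$ is continuously differentiable in $\beta$, with derivative $(1-T_\beta)^{-1}Km'(h_\beta)$.

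(ii) The number $\Lambda(\beta)$ is the value of $\beta\int m(K\nu)-\frac12\langle\nu,K\nu\rangle$ at its critical point $\nu=\beta m'(h_\beta)$. This gives the formula for $\Lambda'$. Writing $h$ for $h_\beta$, we then have
$$\Lambda''=\bigl\langle K^{1/2}m'(h),\bigl(1-\beta K^{1/2}m''(h)K^{1/2}\bigr)^{-1}K^{1/2}m'(h)\bigr\rangle>0.$$

It remains to show that $\min h$ tends to infinity as $\beta$ tends to $\beta_c$. We have $\min h\ge\kappa\beta\int m'(h)\ge c\|h\|_1$. Suppose that $\min h$ stays bounded along a sequence. If $\beta_c$ is infinite, $h$ is bounded on a set of measure $1/2$, so $\min h\ge c\beta$, a contradiction. If $\beta_c$ is finite, (5.1.1) shows that $\|h\|_\infty$ is bounded. Then $m'(h)/h\ge A+c$, and (5.1.3) gives $\beta(A+c)\|K\|\le1$, again a contradiction.

(iii) For $\beta>0$, the function $\chi$ is negative where $\Lambda'\le0$ and increasing where $\Lambda'\ge0$. It tends to infinity at $\beta_c$, because $\sup f$ is infinite when $\beta_c$ is finite. ∎

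### 5.2. The tilted measures.

We identify a vector of $\mathbb R^n$ with a step function on $[0,1]$. Let $R$ be the covariance matrix of $(G_1,\dots,G_n)$. The operator $K_n=n^{\alpha-1}R$ has kernel $K_n(i,j)=n^\alpha r(i-j)$. This kernel is dominated by a multiple of
$$\bar K_n(i,j)=n^\alpha(1+|i-j|)^{-\alpha}\ge1.$$
Treating a neighborhood of the diagonal separately, we see that $\sup_u\|K_n(u,\cdot)-K(u,\cdot)\|_{p'}$ tends to $0$. Hence $K_n$ converges to $K$ in norm on $L^1$ and $L^2$, and from $L^p$ to $L^\infty$.

For any set $\mathcal E$ of indices, $n^{-1}\sum_{l\in\mathcal E}\bar K_n(i,l)\le C(|\mathcal E|/n)^{1-\alpha}$. Since one of $\bar K_n(i,l)$ and $\bar K_n(l,j)$ is at most $2\bar K_n(i,j)$, it follows that
$$\frac1n\sum_{l\in\mathcal E}\bar K_n(i,l)\bar K_n(l,j)\le C\Bigl(\frac{|\mathcal E|}n\Bigr)^{1-\alpha}\bar K_n(i,j).\tag{5.2.1}$$
Let $\|\phi\|_{(j)}=\max_i|\phi_i|/\bar K_n(i,j)$. Taking $\mathcal E=\{l:|l-i|\le\delta n\}$ with $\delta$ small, we obtain, uniformly in $n$ and $j$,
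$$\bigl\|\bar K_n|\phi|\bigr\|_*\le\epsilon\|\phi\|_*+C_\epsilon\|\phi\|_1,\tag{5.2.2}$$
where $\|\cdot\|_*$ is either $\|\cdot\|_\infty$ or $\|\cdot\|_{(j)}$.

A sequence of weights $w\in\mathbb R^n$, with $n$ tending to infinity, is called *admissible with limit* $\beta\in[0,\beta_c)$ if $\|w\|_\infty$ is bounded and $\|w-\beta\|_1$ tends to $0$. We write $Q_w$ for the probability measure whose density with respect to $P$ is proportional to
$$\exp\Bigl(n^{\alpha-1}\sum_{i\le n}w_iX_i\Bigr).$$
By Schur's test, the norm of $K_n|w|$ on $L^2$ tends to $\beta\|K\|$. Choose $A'>A$ with $A'\beta\|K\|<1$. Then (5.1.2) shows that, for $n$ large, $Q_w$ is well defined and has Gaussian tails.

Our estimates are stated along arbitrary admissible sequences. They are therefore uniform over any family in which every sequence has an admissible subsequence, and we use this without further mention. In this subsection and the next, $h=h_\beta$ and $h_i=h(i/n)$.

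Let $B$ be a standard Brownian motion in $\mathbb R^n$, and consider the equations
$$dZ=-Z\,ds+\sqrt2R^{1/2}dB,\qquad d\mathsf G=\bigl(-\mathsf G+K_n(wf'(\mathsf G))\bigr)ds+\sqrt2R^{1/2}dB.$$
They are the images under $R^{1/2}$ of gradient diffusions with Lipschitz drifts. The law of $(G_1,\dots,G_n)$ under $P$ is invariant for the first one, and its law under $Q_w$ is invariant for the second.

These equations have a jointly stationary solution with these marginals, indexed by $s\in\mathbb R$. Indeed, start them from their invariant laws. The time averaged joint laws are tight, and any limit point is invariant. The same holds if we add a third equation with other weights and the same $B$.

The difference $y=\mathsf G-Z$ satisfies
$$\dot y=-y+K_n\bigl(wf'(\mathsf G)\bigr),\qquad y=K_n\mathcal A\bigl(wf'(\mathsf G)\bigr),\tag{5.2.3}$$
where $\mathcal A\xi(s)=\int_0^\infty e^{-u}\xi(s-u)\,du$. We omit the time argument when it is $0$.

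For a sequence of nonnegative random variables $\xi$, write $\xi\preceq b$ if $E(\xi-b)_+^k=O(n^{-q})$ for all $k\ge1$ and all $q$. We call $\xi$ *controlled* if this holds for some $b$, and *negligible* if it holds for every $b>0$. A controlled $\xi$ is negligible if and only if $P\{\xi>\epsilon\}=O(n^{-q})$ for all $\epsilon$ and $q$. Both properties are preserved by sums and by time averages of stationary processes. Minkowski's inequality gives one more rule:

(∗) *If $\xi$ and $\xi'$ are stationary with finite moments, if $\xi\le\mathcal A(a\xi+\xi')$ with $a<1$, and if $\xi'\preceq b$, then $\xi\preceq b/(1-a)$.*

Finally, put $[\phi]=\sup_x\bigl|\int_0^x\phi\bigr|$.

**Proposition 5.2.1.** *The variable $\|y-h\|_\infty$ is negligible. So is $[\psi(\mathsf G)-\bar\psi(h)]$ for any continuous $\psi$ of polynomial growth. In particular, under $Q_w$ the moments of $G_i$ are bounded uniformly in $i$, and $\max_i|E_wX_i-m(h_i)|$ tends to $0$.*

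**Proof.** *Step 1: compactness.* Write $Z=R^{1/2}\omega$ with $\omega$ standard Gaussian. As a function of $\omega$, the norm $\|Z\|_2$ has Lipschitz constant $Cn^{-\alpha/2}$, and $\|Z\|_\infty$ has Lipschitz constant $1$. By interpolation, $\|Z\|_k$ has Lipschitz constant $Cn^{-\alpha/k}$ for $k\ge2$. By Gaussian concentration, it is controlled.

From (5.2.3), (5.1.2) and (5.2.2) we get, with some $a<1$,
$$\|y\|_2\le\mathcal A\bigl(a\|y\|_2+C\|Z\|_2+C\bigr),$$
$$\|y\|_\infty\le\mathcal A\bigl(\tfrac12\|y\|_\infty+C\|y\|_2+C\|Z\|_p+C\bigr).$$
By (∗), $\|y\|_\infty$ is controlled. Hence $\|\mathcal A(wf'(\mathsf G))\|_p\preceq b$ for some $b$. Let $\mathcal C$ be the closure of the image under $K$ of the ball of radius $b$ in $L^p$. It is compact in $C[0,1]$, and the uniform distance from $y$ to $\mathcal C$ is negligible.

*Step 2: averaging.* Let $\psi$ be Lipschitz. For fixed $v$ and $k$, the centered variable $n^{-1}\sum_{i\le k}\bigl(\psi(Z_i+v)-\bar\psi(v)\bigr)$ is a function of $\omega$ with Lipschitz constant $Cn^{-\alpha/2}$. Gaussian concentration and a union bound over $k$ and a grid of values of $v$ show that
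$$\Delta=\sup_{|v|\le b'}[\psi(Z+v)-\bar\psi(v)]$$
is negligible for any $b'$. Every element of $\mathcal C$ is within $\epsilon$ of a step function with at most $C_\epsilon$ steps. Therefore, for $b'$ large enough,
$$[\psi(\mathsf G)-\bar\psi(y)]\le C\operatorname{dist}(y,\mathcal C)+C\epsilon+C_\epsilon\Delta,$$
and the left hand side is negligible. This extends to any continuous $\psi$ of polynomial growth, by approximating it with Lipschitz functions to within $\epsilon(1+|z|^k)$ for a fixed large $k$.

Approximating the kernel by a step kernel gives $\|K\phi\|_\infty\le\epsilon\|\phi\|_p+C_\epsilon[\phi]$. Also, $\sup_u\|K(u,\cdot)(w-\beta)\|_{p'}$ tends to $0$. Taking $\psi=f'$, we deduce from (5.2.3) that
$$e=\dot y+y-\beta Km'(y)$$
has a negligible supremum norm.

*Step 3: the limiting flow.* Let $z$ be a solution of $\dot z=-z+\beta Km'(z)$ on the whole real line, with values in $\mathcal C$. We claim that $z\equiv h$. Indeed, $z=K\nu$ with $\nu=\beta\mathcal Am'(z)$. The energy $\frac12\langle\nu,K\nu\rangle-\beta\int m(K\nu)$ is bounded, and its derivative is $-\|K^{1/2}\dot\nu\|_2^2$. So there are sequences of times, tending to $+\infty$ and to $-\infty$, along which $K^{1/2}\dot\nu$ tends to $0$ and $z$ converges. The limit of $z$ solves (2.1), so it is $h$. Since $\nu=\beta m'(z)-\dot\nu$, the energy tends to $-\Lambda(\beta)$ along both sequences. Being monotone, it is constant. Hence $\dot z=0$, which proves the claim.

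It follows that for any $\epsilon>0$ there are $s_0$ and $\delta>0$ such that, for any path $y$,
$$\int_{-s_0}^{s_0}\bigl(\operatorname{dist}(y(s),\mathcal C)+\|e(s)\|_\infty\bigr)ds\le\delta\quad\text{implies}\quad\|y(0)-h\|_\infty\le\epsilon.$$
If not, take a sequence of counterexamples with $s_0\to\infty$ and $\delta\to0$. The vector field is globally Lipschitz on $L^\infty$ and $\mathcal C$ is compact. By Gronwall's lemma, a subsequence converges locally uniformly to a solution $z$ as above, with $z(0)\ne h$. This contradicts the claim.

The integral is negligible by steps 1 and 2, and hence so is $\|y-h\|_\infty$. The other assertions follow from step 2 and the equality $\mathsf G=Z+y$. ∎

### 5.3. Covariances under the tilted measures.

Write $\bar a_i=m''(h_i)$.

**Lemma 5.3.1.** *Let $d$ be a random vector with $\|d\|_\infty$ negligible. Put $a_i=\int_0^1f''(\mathsf G_i+ud_i)\,du$ and $b=wa-\beta\bar a$. Then*
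$$\eta=\max_{i,j}\frac1{\bar K_n(i,j)}\Bigl|\frac1n\sum_lK_n(i,l)\,b_l\,K_n(l,j)\Bigr|$$
*is bounded and negligible.*

**Proof.** Boundedness follows from (5.2.1). Since $f''$ is bounded and continuous, $|f''(z+x)-f''(z)|\le\epsilon(1+|z|)+C_\epsilon|x|$. Thus $\|a-f''(\mathsf G)\|_1$ is negligible, and by Proposition 5.2.1 so is $[b]$.

By (5.2.1), the indices $l$ within $\delta n$ of $i$ or $j$ contribute at most $C\delta^{1-\alpha}$ to $\eta$. For the other indices, $K_n(i,l)K_n(l,j)$ is uniformly within $o(1)$ of a function of $l$ whose supremum and total variation are at most $C_\delta$. Summation by parts gives $\eta\le C\delta^{1-\alpha}+C_\delta[b]+o(1)$. ∎

The next result is the key to the paper.

**Proposition 5.3.2.** *Let $w$ be admissible with limit $\beta$.*

*(i) $|\operatorname{Cov}_w(X_i,X_j)|\le C(1+|i-j|)^{-\alpha}$ for all $i$ and $j$.*

*(ii) If $i/n$ and $j/n$ tend to $u$, and $|i-j|$ tends to infinity, then*
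$$\operatorname{Cov}_w(X_i,X_j)\sim\kappa\,m'(h(u))^2|i-j|^{-\alpha}.$$

*(iii) If $(i/n,j/n)$ tends to $(u,u')$ with $u\ne u'$, then $n^\alpha\operatorname{Cov}_w(X_i,X_j)$ has a limit which depends only on $\beta$, $u$ and $u'$.*

**Proof.** *Step 1: coupling.* Let $w'$ be obtained from $w$ by adding $1/n$ to $w_j$. Let $\mathsf G'=Z+y'$ be the corresponding process, jointly stationary with $Z$ and $\mathsf G$. Put $d=y'-y$, $D=n^2d$ and $\xi=f'(\mathsf G'_j)$, and define $a$ and $b$ as in Lemma 5.3.1. With $T_n=\beta K_n\bar a$, subtracting the equations (5.2.3) gives
$$\dot D=-D+K_n(waD)+\xi K_n(\cdot,j)=(T_n-1)D+K_n(bD)+\xi K_n(\cdot,j).\tag{5.3.1}$$
We expand $E_{w'}X_i-E_wX_i$ in two ways. As a function of the weight, it is $n^{\alpha-2}\operatorname{Cov}_w(X_i,X_j)+O(n^{2\alpha-4})$. It is also $E\bigl(f(\mathsf G_i+d_i)-f(\mathsf G_i)\bigr)$. Comparing the two,
$$n^\alpha\operatorname{Cov}_w(X_i,X_j)=E\bigl[f'(\mathsf G_i)D_i\bigr]+O\bigl(n^{2\alpha-2}+n^{-2}ED_i^2\bigr).\tag{5.3.2}$$

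*Step 2: the averaged semigroup.* The operators $T_n$ converge to $T_\beta$ in norm on $L^1$. By Proposition 2.2, $\|e^{s(T_n-1)}\phi\|_1\le Ce^{-cs}\|\phi\|_1$ for $n$ large, and we may take $c<1/2$. Let $\phi(s)=e^{s(T_n-1)}\phi$. By (5.2.2) and the inequality $\|\phi\|_1\le C\|\phi\|_{(j)}$,
$$\|\phi(s)\|_{(j)}\le e^{-s}\|\phi\|_{(j)}+\int_0^se^{u-s}\bigl(\tfrac14\|\phi(u)\|_{(j)}+Ce^{-cu}\|\phi\|_{(j)}\bigr)du.$$
Gronwall's lemma yields
$$\|e^{s(T_n-1)}\phi\|_{(j)}\le Ce^{-cs}\|\phi\|_{(j)}.\tag{5.3.3}$$

*Step 3: solving (5.3.1).* By stationarity, the two forms of (5.3.1) give
$$D=(\mathcal A\xi)K_n(\cdot,j)+K_n\mathcal A(waD),\tag{5.3.4}$$
$$D=\int_0^\infty e^{s(T_n-1)}\Bigl(\xi(-s)K_n(\cdot,j)+K_n(bD)(-s)\Bigr)ds.\tag{5.3.5}$$
Substituting (5.3.4) in $K_n(bD)$ and using (5.2.1), we obtain
$$\|K_n(bD)\|_{(j)}\le C\eta\,\mathcal A\bigl(|\xi|+\|D\|_{(j)}\bigr).$$
Let $x^2=E\|D\|_{(j)}^2$. We have the crude bound $\|D\|_{(j)}\le n^2\|d\|_\infty$. Splitting according to whether $\eta\le\epsilon$,
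$$\bigl(E\|K_n(bD)\|_{(j)}^2\bigr)^{1/2}\le C\epsilon(1+x)+Cn^2P\{\eta>\epsilon\}^{1/4}.\tag{5.3.6}$$
The last term tends to $0$ by Lemma 5.3.1. Then (5.3.3) and (5.3.5) give $x\le C+C\epsilon(1+x)+o(1)$, so $x$ is bounded. With (5.3.2), this proves (i). It also shows that the left hand side of (5.3.6) tends to $0$.

*Step 4: the limit.* Let $|i-j|$ tend to infinity. The correlation of $Z_i(0)$ and $Z_j(-s)$ is $e^{-s}r(i-j)$, which tends to $0$. By Proposition 5.2.1, uniformly in $s$,
$$E\bigl[f'(\mathsf G_i)\xi(-s)\bigr]=m'(h_i)m'(h_j)+o(1).$$
Put $\Gamma_n=(1-T_n)^{-1}K_n(\cdot,j)$. By (5.3.3), $\|\Gamma_n\|_{(j)}$ is bounded. Equations (5.3.2) and (5.3.5) now yield
$$n^\alpha\operatorname{Cov}_w(X_i,X_j)=m'(h_i)m'(h_j)\Gamma_n(i)+o\bigl(\bar K_n(i,j)\bigr).$$

We use the identity $\Gamma_n=K_n(\cdot,j)+T_n\Gamma_n$. In case (ii), $\bar K_n(i,j)$ tends to infinity, so (5.2.2), applied with its two terms kept separate, gives
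$$|T_n\Gamma_n(i)|\le C\epsilon\bar K_n(i,j)+C_\epsilon=o\bigl(\bar K_n(i,j)\bigr)+C\epsilon\bar K_n(i,j).$$
Here we use that the second term of (5.2.2) comes from the indices $l$ with $|l-i|>\delta n$, where $\bar K_n(i,l)\le\delta^{-\alpha}$. Since $\epsilon$ is arbitrary, (ii) follows.

In case (iii), $\Gamma_n$ converges in $L^1$ to $(1-T_\beta)^{-1}K(\cdot,u')$. By (5.2.1), the indices near $i$ contribute little to $T_n\Gamma_n(i)$. Hence $T_n\Gamma_n(i)$ converges, to a limit depending only on $\beta$, $u$ and $u'$. ∎

### 5.4. The Chernoff exponent.

Define $\phi(x,b)=x^\alpha\Lambda(bx^{1-\alpha})-b$, and denote its partial derivatives by subscripts. Write $\nabla L_n=L_{n+1}-L_n$.

**Lemma 5.4.1.** *Suppose that $n/t\to x>0$ and $\lambda t^{1-\alpha}\to b$, with $\beta=bx^{1-\alpha}$ in $(0,\beta_c)$. Then, at $\lambda$,*
$$t^{-\alpha}L_n-b\to\phi,\qquad t^{-1}L_n'-1\to\phi_b,\qquad t^{1-\alpha}\nabla L_n\to\phi_x,$$
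$$t^{\alpha-2}L_n''\to\phi_{bb},\qquad\nabla L_n'\to\phi_{xb},\qquad t^{2-\alpha}\nabla^2L_n\to\phi_{xx}.$$
*Moreover, $\phi_x=b\,m(h_\beta(1))$.*

**Proof.** By Proposition 5.2.1, $L_n'(\lambda)/n$ tends to $\Lambda'(\beta)$, locally uniformly in $\beta\in[0,\beta_c)$. Integration gives the first limit.

Let the subscript $u$ refer to tilting by $\lambda(S_n+uX_{n+1})$. Let the subscripts $u,u'$ refer to tilting by $\lambda(u'X_1+X_2+\cdots+X_n+uX_{n+1})$. Then $L_n''$ is the tilted variance of $S_n$, and
$$\nabla L_n=\lambda\int_0^1E_uX_{n+1}\,du,$$
$$\nabla L_n'=\int_0^1\Bigl(E_uX_{n+1}+\lambda\operatorname{Cov}_u(X_{n+1},S_n+uX_{n+1})\Bigr)du.$$
By stationarity,
$$\nabla^2L_{n-1}=\lambda^2\int_0^1\!\!\int_0^1\operatorname{Cov}_{u,u'}(X_1,X_{n+1})\,du\,du'.$$
Propositions 5.2.1 and 5.3.2 and dominated convergence show that each normalized quantity in the lemma has a limit depending only on $(x,b)$. That of $t^{1-\alpha}\nabla L_n$ is $b\,m(h_\beta(1))$.

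This holds along all sequences, so the limits are continuous and the convergence is locally uniform. Summing in $n$ and integrating in $\lambda$ identifies the limits with the derivatives of $\phi$. ∎

We have $\phi_b=x\Lambda'(\beta)-1$ and $\phi_x=x^{\alpha-1}\chi(\beta)$. Both vanish at $(\tau,b_*)$, where $b_*=\alpha\theta$, and there $\phi=-\theta$. In particular, $h_*(1)=y_0$. From now on, the second derivatives of $\phi$ are taken at this point. They are
$$\phi_{bb}=\tau^{2-\alpha}\Lambda''(\beta_*),\qquad\phi_{xb}=\rho/\tau,\qquad\phi_{xx}=(1-\alpha)\beta_*\tau^{\alpha-3}\rho.$$
Therefore
$$J=\frac{\phi_{xb}^2}{\phi_{bb}}-\phi_{xx}=\frac{\tau^{\alpha-4}\rho}{\Lambda''(\beta_*)}>0.\tag{5.4.1}$$
If $n\sim\tau t$, Lemma 5.4.1 shows that the equation $L_n'(\lambda)=t$ has a solution $\lambda_n\sim b_*t^{\alpha-1}$, and that $I_n(t)\sim\theta t^\alpha$. Put $\omega_t=t^H\log t$.

**Lemma 5.4.2.** *(i) $I(t)\sim\theta t^\alpha$ and $n_t\sim\tau t$.*

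*(ii) If $k=o(t)$, then $I_{n_t+k}(t)=I(t)+\frac12\bigl(J+o(1)\bigr)k^2t^{-2H}+o(1)$.*

*(iii) For any $q$, we have $\sum_{|n-n_t|\ge\omega_t}P\{S_n>t\}=O(t^{-q}e^{-I(t)})$.*

*(iv) If $|n-n_t|\le2\omega_t$ and $|j|\le3\omega_t$, then $L_{n+j}(\lambda_n)-L_n(\lambda_n)=O(|j|t^{-H}\log t)$.*

**Proof.** Take $\lambda=\beta_*n^{\alpha-1}$ in the definition of $I_n(t)$, and put $x=n/t$. For $n$ larger than some $n_0(\epsilon)$,
$$I_n(t)\ge t^\alpha\bigl(\beta_*x^{\alpha-1}-x^\alpha\Lambda(\beta_*)-\epsilon x^\alpha\bigr).$$
Since $\chi(\beta_*)=0$,
$$\beta_*x^{\alpha-1}-x^\alpha\Lambda(\beta_*)=\beta_*\Bigl(x^{\alpha-1}+\frac{1-\alpha}{\alpha\tau}x^\alpha\Bigr).\tag{5.4.2}$$
This function tends to infinity at $0$ and at infinity. Its minimum is $\theta$, attained only at $\tau$, which proves (2.3). For $n\le n_0$, we have $I_n(t)\ge ct-C$. Thus, for any $\delta>0$, there is $c>0$ such that ultimately
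$$\sum_{|n/t-\tau|>\delta}e^{-I_n(t)}\le e^{-(\theta+c)t^\alpha}.\tag{5.4.3}$$
This gives (i).

Write $\lambda$ for $\lambda_{n_t}$, and let $\gamma=\nabla L_{n_t}(\lambda)$. For $n=n_t+k$ with $k=o(t)$, Lemma 5.4.1 gives
$$L_n(\lambda)=L_{n_t}(\lambda)+k\gamma+\tfrac12k(k-1)t^{-2H}\bigl(\phi_{xx}+o(1)\bigr),$$
$$L_n'(\lambda)=t+k\bigl(\phi_{xb}+o(1)\bigr).$$
Since $L_n''\sim\phi_{bb}t^{2H}$ between $\lambda$ and $\lambda_n$, we deduce that $\lambda_n-\lambda=O(|k|t^{-2H})$ and
$$I_n(t)=I(t)-k\gamma+\tfrac12\bigl(J+o(1)\bigr)k^2t^{-2H}+O(|k|t^{-2H}).$$
Minimality at $k=\pm1$ forces $\gamma=O(t^{-2H})$. As $2H>1$, assertion (ii) follows.

By (ii), there is $\delta>0$ such that $I_{n_t+k}(t)\ge I(t)+\frac14Jk^2t^{-2H}-1$ for $|k|\le\delta t$ and $t$ large. With (5.4.3) and Chernoff's bound, this gives (iii).

In the range of (iv), $\nabla L_{n+j}(\lambda_n)=\gamma+O(\omega_tt^{-2H})$. Summing over $j$ proves (iv). ∎

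### 5.5. Proof of Theorem 2.3.

Let $\ell$ be an integer, depending only on $t$, such that
$$\ell\sim\left(\frac{(1-\alpha)(2-\alpha)}{\kappa\,b_*^2\,m'(y_0)^2}\right)^{1/(2H)}t^{(1-\alpha)/H}.\tag{5.5.1}$$
Then $\ell$ tends to infinity, and $\ell t^{-H}$ is of order $t^{-(1-H)^2/H}$.

Consider any $n$ with $|n-n_t|\le2\omega_t$, and write $\lambda$ for $\lambda_n$. Let $Q$ be the law of $(G_1,\dots,G_{n+\ell})$ tilted by $e^{\lambda S_n}$. Define
$$U=\lambda(S_n-t),\qquad W_j=\lambda(S_{n+j}-S_n),\qquad -3\omega_t\le j\le\ell.$$
Under $Q$, the variable $U$ is centered, with variance $\sigma^2\sim b_*^2\phi_{bb}t^\alpha$. Moreover, $dP/dQ=e^{-I_n(t)-U}$. For a positive integer $k$, put
$$Y_k'=\max_{-3\omega_t\le j\le-k\ell}W_j.$$

**Lemma 5.5.1.** *Fix $k$. The following hold under $Q$.*

*(i) The pair formed by $U/\sigma$ and the linearly interpolated process $(W_{s\ell})_{-k\le s\le1}$ converges in distribution to $(\mathcal N,W^\infty)$, with independent components.*

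*(ii) $E_Q\exp\bigl(4\max_{-k\ell\le j\le\ell}W_j\bigr)$ is bounded.*

*(iii) If $k^{2H}\ge4x$, then $\limsup Q\{Y_k'>-x\}\le Ck^{-2H}$, where $C$ depends on neither $k$ nor $x$.*

**Proof.** Tilt $Q$ further by a linear combination of $U/\sigma$ and finitely many $W_j$, with bounded coefficients. The resulting weights are admissible with limit $\beta_*$. Recall that $h_*(1)=y_0$. Under any such tilt, Proposition 5.3.2 and (5.5.1) give
$$\operatorname{Var}(W_j-W_{j'})\le C\Bigl|\frac{j-j'}\ell\Bigr|^{2H},\tag{5.5.2}$$
and this variance is equivalent to $2|(j-j')/\ell|^{2H}$ when $|j-j'|$ tends to infinity. They also give
$$\operatorname{Var}(U/\sigma)\to1,\qquad \operatorname{Cov}(U/\sigma,W_j)=O(|j|t^{-H}).$$

For such a linear combination $\Sigma$, Taylor's formula reads
$$\log E_Qe^\Sigma=E_Q\Sigma+\int_0^1(1-u)\operatorname{Var}_u\Sigma\,du,\tag{5.5.3}$$
where the subscript $u$ refers to tilting $Q$ by $u\Sigma$. Take first $\Sigma=W_j$. The left hand side is then $L_{n+j}(\lambda)-L_n(\lambda)$, which is $o(|j|/\ell)$ by Lemma 5.4.2 (iv). Hence $E_QW_{s\ell}$ tends to $-|s|^{2H}$, locally uniformly in $s$. Furthermore, for $t$ large,
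$$E_QW_j\le-\tfrac12|j/\ell|^{2H},\qquad -3\omega_t\le j\le-\ell.\tag{5.5.4}$$
For general $\Sigma$, (5.5.3) now shows that the joint moment generating functions converge to those of the limit in (i). Tightness follows from (5.5.2) and Kolmogorov's criterion, since $2H>1$. This proves (i).

For (ii), the means are bounded, so it suffices to consider $\widetilde W_j=W_j-E_QW_j$. We have
$$E_Q\bigl(e^{2\widetilde W_j}-e^{2\widetilde W_{j'}}\bigr)^2\le4E_Q\Bigl[(\widetilde W_j-\widetilde W_{j'})^2\bigl(e^{4\widetilde W_j}+e^{4\widetilde W_{j'}}\bigr)\Bigr].$$
By (5.5.3), $E_Qe^{4\widetilde W_j}$ is bounded. After tilting by $4\widetilde W_j$, the variance of $\widetilde W_j-\widetilde W_{j'}$ obeys (5.5.2). Its mean is an integral of covariances with $\widetilde W_j$, so it is $O(|(j-j')/\ell|^H)$. The displayed quantity is therefore $O(|(j-j')/\ell|^{2H})$, and Lemma 4.1 gives (ii).

For (iii), consider the range $2^ik\ell\le-j\le2^{i+1}k\ell$. By (5.5.4), $W_j>-x$ forces $\widetilde W_j>\frac14(2^ik)^{2H}$. By Lemma 4.1 and Chebyshev's inequality, this happens for some $j$ in the range with probability at most $C(2^ik)^{-2H}$. We conclude by summing over $i\ge0$. ∎

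We next verify the assumptions of Proposition 4.2. We take $Y$ to be the maximum of $W_j$ over one of the sets $\{0\}$, $[0,\ell]$, $[-k\ell,0]$ and $[-k\ell,\ell]$.

Let $\Xi$ be $G_1+\cdots+G_{n+\ell}$ divided by its standard deviation under $P$. Let $\partial$ be the derivative in the direction with components $e_i=\operatorname{Cov}(G_i,\Xi)$. For $t$ large, all the $e_i$ lie between $ct^{-\alpha/2}$ and $Ct^{-\alpha/2}$. Gaussian integration by parts gives (4.1) with $\zeta=\Xi-\partial U$, and
$$E_Q\zeta^2=E_Q\partial\zeta=1-\lambda\sum_{i\le n}e_i^2E_Qf''(G_i)\le C.$$
The variable $\Theta=\lambda\sigma^{-1}\sum_{i\le n}e_if'(G_i)$ lies between two positive multiples of $n^{-1}\sum_{i\le n}f'(G_i)$. By Proposition 5.2.1 its moments are bounded, and for some $c_0>0$ we have $Q\{\Theta<c_0\}=O(t^{-q})$ for every $q$. Next, $|\partial\Theta|\le C/\sigma$, and
$$|\partial Y|\le\lambda\sum_{n-k\ell<i\le n+\ell}e_if'(G_i).$$
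The $L^4$ norm of this bound is $O(\ell t^{-H})$, which tends to $0$. The remaining assumptions are in Lemma 5.5.1. Finally, $\partial Y_k'\le0$, because $f$ is nondecreasing and the $e_i$ are positive.

Put $\pi_n=e^{-I_n(t)}/(\sigma\sqrt{2\pi})$.

**Lemma 5.5.2.** *For any $q$, uniformly in $|n-n_t|\le2\omega_t$,*
$$P\{n<N_t\le n+\ell\}=\pi_n\bigl(\mathcal H_{2H}+o(1)\bigr)+O(t^{-q}e^{-I(t)}).$$

**Proof.** Consider the event
$$\mathcal E_k=\Bigl\{\max_{-k\ell\le j\le0}S_{n+j}\le t<\max_{-k\ell\le j\le\ell}S_{n+j}\Bigr\}.$$
We apply (4.2) with $x=0$ to each of the two maxima. We also use that $E\sup_{[a,b]}e^{W^\infty}=\mathcal H(b-a)$ for any $a<b$ (Dieker and Yakir, 2014, Corollary 1). This gives
$$P(\mathcal E_k)=\pi_n\bigl(\mathcal H(k+1)-\mathcal H(k)+o(1)\bigr).$$
The difference
$$\mathcal H(k+1)-\mathcal H(k)=E\Bigl(\sup_{[0,1]}e^{W^\infty}-\sup_{[-k,0]}e^{W^\infty}\Bigr)_+$$
is nonincreasing in $k$. It therefore converges to its Cesàro limit, which is $\mathcal H_{2H}$.

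The event $\{n<N_t\le n+\ell\}$ is contained in $\mathcal E_k$. On their difference, the process exceeds $t$ both before time $n-k\ell$ and in $[n,n+\ell]$. By Lemma 5.4.2 (iii), exceedances before $n-3\omega_t$ have probability $O(t^{-q}e^{-I(t)})$. Otherwise, $U+Y_k'>0$ and $U+Y>0$, where $Y=\max_{0\le j\le\ell}W_j$. For any $x>0$, the first inequality implies that $U>x$ or $Y_k'>-x$. By (4.2), (4.3) and Lemma 5.5.1 (iii), the probability of this case is at most
$$\pi_n\bigl(e^{-x}+Ck^{-H/2}+o(1)\bigr),$$
provided that $k^{2H}\ge4(x+1)$. Here $C$ does not depend on $k$. Letting $k$ and then $x$ tend to infinity completes the proof. ∎

**Proof of Theorem 2.3.** Cover $[n_t-\omega_t,n_t+\omega_t]$ by consecutive blocks of length $\ell$. Ruin outside these blocks is accounted for by Lemma 5.4.2 (iii). Lemmas 5.5.2 and 5.4.2 (ii) express the probability of ruin inside them as a Riemann sum, with mesh $\ell t^{-H}$, of an integrand dominated by $Ce^{-Jz^2/4}$. Hence
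$$P\{M>t\}\sim\frac{\mathcal H_{2H}\,e^{-I(t)}}{\sigma\sqrt{2\pi}}\,\frac{t^H}\ell\int_{\mathbb R}e^{-Jz^2/2}\,dz.\tag{5.5.5}$$
By (5.4.1), $\phi_{bb}J=\rho/\tau^2$. The right hand side is thus equivalent to
$$\frac{\mathcal H_{2H}\,\tau}{b_*\sqrt\rho}\,\frac{t^{1-\alpha}}\ell\,e^{-I(t)}.$$
Substituting (5.5.1) proves the theorem. ∎

When $Y=0$, the verification of Proposition 4.2 uses only the admissibility of the weights, and not the value $\beta_*$. Applying it with $L_n'(\lambda)=na$ gives (2.4).

### 5.6. Proof of Theorem 2.4.

Let $D_n$ be $1$, $\log n$ or $n^{2\alpha-1}$ according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$. If $\alpha<1/2$, the kernel of $K$ is square integrable, so the $\mu_k$ are square summable. In this case we put
$$\mathcal D=\prod_k(1-\mu_k)^{-1/2}e^{-\mu_k/2}.$$

**Lemma 5.6.1.** *Assume (2.2), and let $\beta$ tend to $\beta_*$ as $n$ tends to infinity. Then*
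$$L_n(\beta n^{\alpha-1})-n^\alpha\Lambda(\beta)=O(D_n).$$
*If $\alpha<1/2$, this difference converges to $\log\mathcal D$.*

**Proof.** Put $\lambda=\beta n^{\alpha-1}$, $g_i=m'(h_\beta(i/n))$ and $\tilde h=\lambda Rg$. By (2.2), $\sup_u\|K_n(u,\cdot)-K(u,\cdot)\|_1=O(n^{\alpha-1})$. Since $h_\beta$ is Hölder of order $1-\alpha$, it follows that $\|\tilde h-h_\beta\|_\infty=O(n^{\alpha-1})$.

Shifting the Gaussian vector by $\tilde h$ gives
$$L_n(\lambda)=\lambda\sum_{i\le n}\bigl(m(\tilde h_i)-\tfrac12g_i\tilde h_i\bigr)+\log Ee^{V(Z)},$$
where
$$V(z)=\lambda\sum_{i\le n}\bigl(f(\tilde h_i+z_i)-m(\tilde h_i)-g_iz_i\bigr).$$
The first term is $n^\alpha\Lambda(\beta)+O(n^{2\alpha-1})$.

Take $w\equiv\beta$ in section 5.2, and put $d=y-\tilde h$. The law of $Z+d$ has density $e^V/Ee^{V(Z)}$ with respect to that of $Z$. Since $V(Z)$ is centered, Jensen's inequality gives
$$0\le\log Ee^{V(Z)}\le EV(Z+d).\tag{5.6.1}$$
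In the Hermite expansion of $V(Z)$, the first order part has variance $O(n^{3\alpha-2})$. The remainder has variance at most $C\lambda^2\sum_{i,j}r(i-j)^2$. Thus $EV(Z)^2=O(D_n)$.

Write $d=R^{1/2}x$, with $x=\lambda R^{1/2}(\mathcal Af'(\mathsf G)-g)$, and let $|\cdot|$ be the Euclidean norm. Then
$$\dot x=-x+\beta K_n^{1/2}aK_n^{1/2}x+z,$$
where
$$a_i=\int_0^1f''(\mathsf G_i-ud_i)\,du,\qquad z=\lambda R^{1/2}\bigl(f'(Z+\tilde h)-g\bigr).$$
The Hermite expansion of $f'$ gives, as above, $E|z|^2=O(D_n)$.

Define $b$ and $\eta$ as in Lemma 5.3.1, with $-d$ in place of $d$ and with the limit $\beta_*$. The squared norm of $K_n^{1/2}bK_n^{1/2}$ is the spectral radius of $K_nbK_nb$, so it is at most $C\eta$. By Proposition 2.2, the largest eigenvalue of $\beta K_n^{1/2}aK_n^{1/2}$ is therefore at most $1-c$, outside an event of probability $O(n^{-q})$ for every $q$. This eigenvalue is always bounded, and the moments of $|x|$ grow at most polynomially in $n$. By stationarity $E\,x\cdot\dot x=0$, and hence
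$$cE|x|^2\le\bigl(E|x|^2\,E|z|^2\bigr)^{1/2}+o(1).$$
So $E|x|^2=O(D_n)$. Taylor's formula gives $V(Z+d)=V(Z)+z\cdot x+O(|x|^2)$, whence
$$E|V(Z+d)|=O(D_n).\tag{5.6.2}$$
With (5.6.1), this proves the first assertion.

Now let $\alpha<1/2$. The Hermite components of $V(Z)$ of order at least $3$ have total variance at most $C\lambda^2\sum_{i,j}|r(i-j)|^3$, which tends to $0$. So, in $L^2$,
$$V(Z)=\frac\lambda2\sum_{i\le n}m''(\tilde h_i)(Z_i^2-1)+o(1).$$
For $k\ge2$, the $k$-th cumulant of this quadratic form is $\frac12(k-1)!\operatorname{tr}\bigl(\beta K_nm''(\tilde h)\bigr)^k$. These cumulants converge, because $K_n$ tends to $K$ in Hilbert–Schmidt norm. Hence $V(Z)$ converges in distribution to $\frac12\sum_k\mu_k(\mathcal N_k^2-1)$, where the $\mathcal N_k$ are independent standard normal variables. The exponential of this limit has mean $\mathcal D$.

Finally, (5.6.1) and (5.6.2) give, for $v>0$,
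$$E\bigl[e^{V(Z)};V(Z)>v\bigr]=Ee^{V(Z)}\,P\{V(Z+d)>v\}\le C/v.$$
Thus $e^{V(Z)}$ is uniformly integrable, and its mean tends to $\mathcal D$. ∎

**Proof of Theorem 2.4.** For a lower bound on $I(t)$, take $n=n_t$ and $\lambda=\beta_*n^{\alpha-1}$, and use (5.4.2). For an upper bound, take $n=\lfloor\tau t\rfloor$ and $\lambda=\lambda_n$. With $b=\lambda_nt^{1-\alpha}$, we have
$$-\phi(n/t,b)=-\phi(\tau,b)+O(1/t)\le\theta+O(1/t).$$
Lemma 5.6.1 then gives $I(t)=\theta t^\alpha+O(D_t)$. When $\alpha<1/2$, it gives $I(t)=\theta t^\alpha-\log\mathcal D+o(1)$. The result follows from Theorem 2.3. ∎

## 6. Proof of Theorem 3.1.

The equivalence $n_t\sim\tau t$ is in Lemma 5.4.2.

(i) Sum the estimate of Lemma 5.5.2 over the blocks lying to the left of $n_t+z_0t^H$. This gives (5.5.5) with the integral restricted to $(-\infty,z_0)$. The limiting distribution is therefore centered normal with variance $1/J$, and $J$ is given by (5.4.1).

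(ii) Fix $x>0$ and put $t'=t+xt^{1-\alpha}/b_*$. Write $\lambda_n(t)$ to show the dependence on $t$. The definition of $I_n$ as a supremum gives
$$\lambda_{n_{t'}}(t)\,(t'-t)\le I(t')-I(t)\le\lambda_{n_t}(t')\,(t'-t).$$
Both multipliers are equivalent to $b_*t^{\alpha-1}$, so $I(t')-I(t)$ tends to $x$. By Theorem 2.3, $P\{M>t'\}/P\{M>t\}$ tends to $e^{-x}$.

(iii) Let $\mathcal B_n$ be the event that the supremum in the statement, with $n$ in place of $N_t$, exceeds $\epsilon$. On $\{N_t=n\}$ we have $U>0$, so $dP/dQ\le e^{-I(t)}$. By Proposition 5.2.1, for any $q$ and uniformly in $|n-n_t|\le\omega_t$,
$$P\bigl(\mathcal B_n\cap\{N_t=n\}\bigr)\le e^{-I(t)}Q(\mathcal B_n)=O(t^{-q}e^{-I(t)}).$$
We sum over these $n$ and use Lemma 5.4.2 (iii) for the others. By Theorem 2.3, the total is $o(P\{M>t\})$. ∎
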